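# A short proof of the large deviation upper bound for the stochastic Allen–Cahn approximation of mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertini, Buttà and Pisante proved a large deviation upper bound for the stochastic Allen–Cahn equation in the joint sharp interface and small noise limit. We give a short proof of that bound, with the same hypotheses, topology and rate function. The probabilistic part is one union bound over exponential martingales. The velocity of the interface is recovered after the limit, by a Hilbert space argument, so no stochastic currents are needed. We also point out a gap in the original proof that the rate function has compact sublevel sets, and we repair it in part.

## 1. Setting and result

### The model

The setting is that of [BBP]. Fix $d\le3$ and $T>0$. Function spaces are over $\mathbb T^d$, the symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $m(f)=\int f\,dm$.

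The potential $W\in C^2(\mathbb R;[0,\infty))$ vanishes exactly at $\pm1$, has $W''(\pm1)>0$, is uniformly convex outside a compact set, and satisfies
$$W(r)\le C(1+r^4),\qquad |W'(r)|\le C(1+|r|^3),\qquad |W''|\le C(1+\sqrt W).$$
In particular $W(r)\ge c\operatorname{dist}(r,\{\pm1\})^2$. Put $\tau=\int_{-1}^1\sqrt{2W}$. For $v\in H^1$ let
$$\mu^v_\varepsilon=\Big(\frac\varepsilon2|\nabla v|^2+\frac{W(v)}\varepsilon\Big)dx,\qquad \xi^v_\varepsilon=\Big(\frac\varepsilon2|\nabla v|^2-\frac{W(v)}\varepsilon\Big)dx,\qquad F_\varepsilon(v)=\mu_\varepsilon^v(1).$$
For $v\in H^2$ let $\mathcal W_\varepsilon(v)=\varepsilon\|\Delta v-\varepsilon^{-2}W'(v)\|^2$. We study
$$du=\big(\Delta u-\varepsilon^{-2}W'(u)\big)\,dt+\sqrt{2\lambda_\varepsilon}\,dw,\qquad u_0=\bar u_0^\varepsilon. \tag{1}$$
The Wiener process $w$ has covariance $\mathbb E\langle w_t,f\rangle\langle w_s,g\rangle=(t\wedge s)\langle j_\varepsilon*f,j_\varepsilon*g\rangle$, where the mollifier $j_\varepsilon\in H^1$ is a probability density. We assume
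$$\kappa:=\varepsilon\lambda_\varepsilon\|\nabla j_\varepsilon\|^2+\varepsilon^{-1}\lambda_\varepsilon\|j_\varepsilon\|^2\to0\qquad(\varepsilon\to0).$$
Since $\|j_\varepsilon\|\ge1$, the speed $\beta:=\varepsilon\lambda_\varepsilon$ also tends to $0$. The data $\bar u_0^\varepsilon\in H^1$ are deterministic, converge in $L^1$, and satisfy $\limsup F_\varepsilon(\bar u_0^\varepsilon)<\infty$. Their energy measures converge weakly to a measure $\bar\mu_0$.

### The state space

A *varifold* is a finite positive measure $V(dx,d\Sigma)$, where $x\in\mathbb T^d$ and $\Sigma$ ranges over the set $\Lambda$ of linear hyperplanes. Its *mass measure* $|V|$ is the $x$-marginal, and its first variation is $\delta V(X)=\int\operatorname{div}_\Sigma X\,dV$. It has *mean curvature* $H$ if $\delta V(X)=-|V|(H\cdot X)$. We write $X^\perp$ for the component of $X$ normal to $\Sigma$.

A measure is *integral* if it is $\mathcal H^{d-1}$ on a countably rectifiable set, weighted by an integer multiplicity. A varifold is *integral* if its mass measure is integral and $\Sigma$ is a.e. the tangent plane.

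To $v\in H^1$ we attach $V_\varepsilon^v=\mu^v_\varepsilon(dx)\,\delta_{\mathbf n(x)^\perp}(d\Sigma)$. Here $\mathbf n=\nabla v/|\nabla v|$, and $\mathbf n$ is a fixed unit vector where $\nabla v=0$. For a path $u$ put $V^u_\varepsilon=(V_\varepsilon^{u_t})_{t\le T}$.

Let $\mathbf U=C([0,T];L^1)$. Let $\mathbf V$ be the space of essentially bounded paths of varifolds, with the bounded weak\* topology of the dual of $L^1([0,T];C(\mathbb T^d\times\Lambda))$. For $V\in\mathbf V$ we write $\mu_t=|V_t|$ and $\mu=dt\,\mu_t$. We use two facts about this topology:

- weak\* continuous functions are continuous;
- on each set $\{\operatorname{ess\,sup}_t\mu_t(1)\le\ell\}$ it is the weak\* topology, which is compact and metrizable there.

### The rate function

Fix $\alpha_2\in(0,\frac14)$, $\alpha_3\in(0,\frac12)$, and a sequence $(\phi_i)$ dense in the unit ball of $C^1$. Call a path $u\in C([0,T];H^1)\cap L^2([0,T];H^2)$ *$(\varepsilon,\ell)$-regular* if:

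- **(a)** $u_0=\bar u_0^\varepsilon$;
- **(b)** $\sup_tF_\varepsilon(u_t)+\int_0^T\mathcal W_\varepsilon(u_t)\,dt\le\ell$;
- **(c)** $\|u_t-u_s\|_{L^1}\le\ell|t-s|^{\alpha_2}$ for all $s,t$;
- **(d)** for $i\le1/\beta$ and $0<\delta\le T$, the function $z_t=\mu_\varepsilon^{u_t}(\phi_i)$, extended by zero outside $[0,T]$, satisfies $\int_{\mathbb R}|z_t-z_{t-\delta}|\,dt\le\ell\|\phi_i\|_{C^1}\delta^{\alpha_3}$.

Let $\Gamma_\ell\subset\mathbf U\times\mathbf V$ be the set of limits of sequences $(u^n,V^{u^n}_{\varepsilon_n})$, where $\varepsilon_n\to0$ and $u^n$ is $(\varepsilon_n,\ell)$-regular. The set of *admissible pairs* is $\Gamma=\bigcup_\ell\Gamma_\ell$.

Let $(u,V)\in\Gamma$. Lemma 3 below shows that $\tau^{-1}V_t$ is integral for a.e. $t$, with mean curvature $H\in L^2(\mu)$. A *velocity* is a normal field $\nu\in L^2(\mu;\mathbb R^d)$ for which the distribution $\partial_t\mu+\operatorname{div}(\nu\mu)$ is a finite measure on $(0,T)\times\mathbb T^d$. So a velocity exists exactly when $\tau^{-1}V$ is an $L^2$-flow in the sense of [MR].

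Let $\Psi$ be the convex set of smooth functions $\psi:[0,T]\times\mathbb T^d\to[0,1]$ that vanish near $t=T$. Put
$$L_\nu(\psi)=-\bar\mu_0(\psi_0)+\int\big(-\partial_t\psi-\nu\cdot\nabla\psi+\psi\,\nu\cdot H\big)\,d\mu,$$
$$I(u,V)=\inf_{\nu\text{ velocity}}\Big\{\frac14\int|\nu-H|^2d\mu+\sup_{\psi\in\Psi}L_\nu(\psi)\Big\}.$$
Set $I=\infty$ if there is no velocity or if $(u,V)\notin\Gamma$.

This is the rate function of [BBP]. Their use of three separate constants in (b)–(d) does not change $\Gamma$. Their use of $C^1$ test functions does not change the supremum, by mollification. They require $\alpha_2<1/(4d)$, which our range includes.

**Theorem 1.** *There is a constant $K$ with the following properties. Put*
$$\mathcal K_q=\{I\le q\}\cap\Gamma_{K(1+q)},\qquad I^\sharp(u,V)=\inf\{q\ge0:(u,V)\in\mathcal K_q\},$$
*so that $I^\sharp\ge I$ and the two functions are finite at the same points.*

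1. *For every closed set $\mathbf C\subset\mathbf U\times\mathbf V$, the solution of (1) satisfies*
$$\limsup_{\varepsilon\to0}\ \varepsilon\lambda_\varepsilon\log\mathbb P\big((u,V_\varepsilon^u)\in\mathbf C\big)\le-\inf_{\mathbf C}I^\sharp\le-\inf_{\mathbf C}I .$$
2. *The sublevel sets of $I^\sharp$ are compact, and so are all the sets $\{I\le q\}\cap\Gamma_\ell$.*
3. *The sublevel sets of $I$ are relatively compact in $\mathbf U\times\mathbf V$ and closed in $\Gamma$. The lower semicontinuous envelope of $I$ has compact sublevel sets and equals $I$ on $\Gamma$.*

### Previous work and what is new

Ilmanen [Il] proved that the deterministic equation converges to Brakke's flow. The sharp interface limit of the action functional was studied by Kohn, Otto, Reznikoff and Vanden-Eijnden [KORV] and by Mugnai and Röger [MR]. The upper bound with rate $I$ is Theorem 2.9 of [BBP] (arXiv numbering), and I know of no other proof of it.

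That proof constructs the velocity as a stochastic current in a negative Sobolev space and adds it to the state space. It proves a series of super-exponential estimates, using the metric entropy of balls in $BV$, a time change and Borell's inequality. It then tilts the measure, applies a minimax lemma on compact sets, and concludes by exponential tightness.

The present proof replaces these steps by three observations.

- On $\Gamma$, the function $I$ has a dual formula in which no velocity appears (Lemma 4).
- All the estimates hold path by path on one event of probability at least $1-e^{-q/\beta}$ (Proposition 2). The upper bound then follows by extracting a convergent sequence of paths.
- Itô's formula for $\int\varphi(u_t-u_s)\,dx$, where $\varphi'$ vanishes at $0$ and $\pm2$, gives continuity in time directly. It also improves the range $\alpha_2<1/(4d)$ to $\alpha_2<1/4$.

No result of [BBP] is used. The deterministic Lemma 3 follows the approach of [MR] and [BBP, Appendix B], and is proved here. Dual forms of rate functions are classical, see [DG]. A related supremum formula, which still contains the velocity, appears in [MaR].

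### The clause on compact sublevel sets

Theorem 2.9 of [BBP] also asserts that $\{I\le q\}$ is compact. Given part 3, this amounts to saying that the limit points of $\{I\le q\}$ lie in $\Gamma$. **I do not prove that statement, and the argument in [BBP] does not prove it either.**

In their notation, compactness of sublevel sets is shown for $\mathcal I_2=\sup_{\ell,m}\mathcal I_{\ell,m}\wedge a_{\ell,m}$. Here $a_{\ell,m}\to\infty$, and $\mathcal I_{\ell,m}$ equals the intended rate $\mathcal I$ on a compact set $D_{\ell,m}$ and $+\infty$ elsewhere. The last display in the proof of their Lemma 4.7 asserts that $\sup_{\ell,m}\mathcal I_{\ell,m}=\mathcal I$ on $\bigcup D_{\ell,m}$, and $\mathcal I_2=\mathcal I$ is deduced from it.

That identity holds for the infimum, not the supremum, and only $\mathcal I_2\ge\mathcal I$ follows. For example, $\mathcal I=0$ on $\mathbb R$ with $D_\ell=[-\ell,\ell]$ and $a_\ell=\ell$ gives $\mathcal I_2(x)=|x|$.

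What [BBP] establishes is therefore the upper bound with $I$, and with a good rate function that dominates $I$. Parts 1 and 2 recover both statements in full. Part 3 is a supplement that goes further, and the other parts do not depend on it. The remaining question is deterministic. It asks for phase fields of bounded diffuse Willmore energy that approximate a given singular flow.

### Results used

Besides textbook analysis and Itô calculus, we use four results. All four are also inputs to [BBP]. Below, $\varepsilon_n\to0$.

- **Well-posedness** [BBP′, Theorem 2.2]. Equation (1) has a unique strong solution, with paths a.s. in $C([0,T];H^1)\cap L^2([0,T];H^2)$.
- **Modica–Mortola** [Mo, FT]. If $F_{\varepsilon_n}(v_n)$ is bounded, then $(v_n)$ is relatively compact in $L^1$. If also $v_n\to v$ and $\mu^{v_n}_{\varepsilon_n}\to m$, then $v\in BV(\mathbb T^d;\{\pm1\})$ and $\frac\tau2|\nabla v|\le m$.
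- **Röger–Schätzle** [RS, Theorems 4.1 and 5.1, Proposition 4.9]. If $F_{\varepsilon_n}(v_n)+\mathcal W_{\varepsilon_n}(v_n)$ is bounded, then $|\xi^{v_n}_{\varepsilon_n}|(\mathbb T^d)\to0$, and every weak limit point of $\tau^{-1}\mu^{v_n}_{\varepsilon_n}$ is integral.
- **Allard** [Si, Theorem 42.4]. A varifold is rectifiable if its first variation is a finite measure and its mass measure has positive $(d-1)$-density almost everywhere.

The paper [RS] treats $d=2,3$, and the case $d=1$ follows by adding a dummy variable. It is written for the quartic potential. We take it for the class of potentials above, exactly as [BBP] does.

## 2. One event of high probability

For a path $u$ write $\mu_t=\mu_\varepsilon^{u_t}$, $F_t=F_\varepsilon(u_t)$ and
$$p=\sqrt\varepsilon\,\nabla u,\qquad h=\sqrt\varepsilon\,\big(\Delta u-\varepsilon^{-2}W'(u)\big).$$
Then $\|p_t\|^2\le2F_t$ and $\|h_t\|^2=\mathcal W_\varepsilon(u_t)$, and (1) reads $\sqrt\varepsilon\,du=h\,dt+\sqrt{2\beta}\,dw$.

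We write $\iint$ for the integral in $dx\,dt$. Given $\psi\in\Psi$, we always put $a=\psi(1-\psi)\ge0$. Fix a sequence $(\psi_k)_{k\ge1}$ that is dense in $\Psi$ for the $C^2$ norm.

**Proposition 2.** *There is a constant $K$ such that, for all small $\varepsilon$ and all $q\ge0$, there is an event $G_q$ with $\mathbb P(G_q^c)\le e^{-q/\beta}$ on which the following holds. The path $u$ is $(\varepsilon,K(1+q))$-regular, and for every $k$, with $\psi=\psi_k$,*
$$-\mu_0(\psi_0)-\int_0^T\!\mu_t(\partial_t\psi)\,dt+\iint\big[ah^2+h\,p\cdot\nabla a-(p\cdot\nabla\psi)^2\big]\le q+k\beta+K(1+q)\kappa. \tag{2}$$

*Proof.* Put $Q=1+q$. Constants $C,c$ do not depend on $\varepsilon$ or $q$.

**Step 1: the martingale inequality.** For progressively measurable $f$ with $\int_0^T\|f\|^2<\infty$ a.s., let $M_t(f)=\sqrt{2\beta}\int_0^t\langle f,dw\rangle$. Say that $f$ is *$r$-tame* at a sample point if
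$$M_t(f)\le r+\int_0^t\|f\|^2\qquad\text{for all }t\le T.$$
Since $\|j_\varepsilon*f\|\le\|f\|$, we have $[M(f)]_t\le2\beta\int_0^t\|f\|^2$. The maximal inequality for the positive supermartingale $\exp(M/\beta-[M]/(2\beta^2))$ gives
$$\mathbb P(f\text{ is not }r\text{-tame})\le e^{-r/\beta}. \tag{3}$$

**Step 2: two Itô formulas.** For $\psi\in C^1([0,T]\times\mathbb T^d)$ put $f^\psi=-(\psi h+p\cdot\nabla\psi)$. An integration by parts shows that $\sqrt\varepsilon f^\psi$ is the $L^2$ gradient of $u\mapsto\mu^u_\varepsilon(\psi)$. Hence
$$d\mu_t(\psi_t)=\big[\mu_t(\partial_t\psi)+\langle f^\psi,h\rangle+R_t\big]dt+dM_t(f^\psi), \tag{4}$$
where $R_t=\lambda_\varepsilon\int\psi\,\big(\varepsilon\|\nabla j_\varepsilon\|^2+\varepsilon^{-1}\|j_\varepsilon\|^2W''(u_t)\big)dx$. Thus $|R_t|\le C\kappa\|\psi\|_\infty(1+F_t)$.

Next fix a smooth function $\varphi$, positive away from $0$, such that $\varphi'(\pm2)=0$ and $\varphi(r)=r^2$ both for $|r|\le1$ and for $|r|\ge3$. Then $\varphi'$ is Lipschitz and vanishes at $0,\pm2$, which are the differences of the two wells. Therefore
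$$\varphi(r)\ge cr^2,\qquad \varphi'(r_1-r_2)^2\le C\big(W(r_1)+W(r_2)\big). \tag{5}$$
For fixed $s$ and $t\ge s$, put $g^s_t=\varepsilon^{-1/2}\varphi'(u_t-u_s)$. Then
$$d\int\varphi(u_t-u_s)\,dx=\big[\langle g^s,h\rangle+R_t\big]dt+dM_t(g^s), \tag{6}$$
where now $R_t=\lambda_\varepsilon\|j_\varepsilon\|^2\int\varphi''(u_t-u_s)\,dx$, so $|R_t|\le C\kappa$.

To justify (4) and (6), apply the finite-dimensional Itô formula to the Fourier truncation $P_Nu$. Almost surely, $P_Nu\to u$ in $C([0,T];H^1)\cap L^2([0,T];H^2)$. Since $H^1\subset L^6$, the growth conditions give $W'(P_Nu)\to W'(u)$ and $W''(P_Nu)\to W''(u)$ in $C([0,T];L^2)$. So the gradients and the drift converge in $L^2(dx\,dt)$. The ordinary integrals then converge a.s., and the stochastic integrals converge in probability.

**Step 3: the event.** Condition (d) is homogeneous in $\phi_i$, so in this proof we may assume $\|\phi_i\|_{C^1}=1$. Put $\delta_n=2^{-n}T$. Let $G_q$ be the event on which:

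- **(G1)** $-h/2$ is $Q$-tame;
- **(G2)** $\pm\delta_n^{-1/2}\mathbf 1_{[s,T]}f$ are $(Q+n)$-tame for all $n\ge0$, all $s\in\{0,\delta_n,\dots,T-\delta_n\}$, and all $f\in\{g^s\}\cup\{f^{\phi_i}:i\le1/\beta\}$;
- **(G3)** $f^{\psi_k}$ is $(q+k\beta)$-tame for all $k\ge1$.

We also remove the null set on which the path regularity, or one of the countably many identities used below, fails. By (3),
$$e^{q/\beta}\,\mathbb P(G_q^c)\le e^{-1/\beta}\Big[1+2\Big(1+\frac1\beta\Big)\sum_{n\ge0}2^ne^{-n/\beta}\Big]+\sum_{k\ge1}e^{-k}.$$
The right side tends to $1/(e-1)<1$ as $\varepsilon\to0$. From now on we fix a sample point in $G_q$. Condition (a) holds by (1).

**Step 4: condition (b).** Take $\psi\equiv\frac12$ in (4). By (G1),
$$\tfrac12F_t+\tfrac14\int_0^t\|h\|^2\le\tfrac12F_0+Q+C\kappa\big(1+\sup_rF_r\big).$$
Since $\sup_rF_r<\infty$ and $\kappa\to0$, for small $\varepsilon$ this gives
$$\sup_tF_t+\int_0^T\|h\|^2\le CQ. \tag{7}$$

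**Step 5: conditions (c) and (d).** Let $0<\delta\le t\le T$. Choose $n$ with $\delta_n/2<\delta\le\delta_n$. Let $s$ be the largest multiple of $\delta_n$ not exceeding $t-\delta$, so that $t-s\le2\delta_n$.

Consider either $Y_r=\int\varphi(u_r-u_s)\,dx$ with $f=g^s$, or $Y_r=\mu_r(\phi_i)$ with $f=f^{\phi_i}$. In both cases $dY=(\langle f,h\rangle+R)\,dr+dM(f)$ with $|R|\le CQ$. For $r\in[s,t]$, (G2) gives
$$|M_r(f)-M_s(f)|\le\delta_n^{-1/2}\int_s^t\|f\|^2+\delta_n^{1/2}(Q+n).$$
Also $|\langle f,h\rangle|\le\delta_n^{-1/2}\|f\|^2+\delta_n^{1/2}\|h\|^2$. With (7) we obtain
$$|Y_t-Y_s|+|Y_{t-\delta}-Y_s|\le4\delta_n^{-1/2}\int_s^t\|f\|^2+CQ(1+n)\delta_n^{1/2}. \tag{8}$$

In the first case $Y_s=0$. By (5) and (7), $Y_r\ge c\|u_r-u_s\|^2$ and $\|f_r\|^2\le CQ$. So (8) yields
$$\|u_t-u_{t-\delta}\|_{L^1}\le C\sqrt{Q(1+n)}\,\delta_n^{1/4}\le CQ\,\delta^{\alpha_2},$$
which is (c).

In the second case $\int_0^T\|f\|^2\le CQ$ by (7). Enlarge $[s,t]$ to $[t-2\delta_n,t]\cap[0,T]$ in (8) and integrate in $t$:
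$$\int_\delta^T|Y_t-Y_{t-\delta}|\,dt\le CQ(1+n)\delta_n^{1/2}\le CQ\,\delta^{\alpha_3}.$$
The intervals $[0,\delta]$ and $[T,T+\delta]$ contribute at most $CQ\delta$ to the integral in (d). So (d) holds.

**Step 6: inequality (2).** Integrate (4) over $[0,T]$ with $\psi=\psi_k$. Using $\psi_T=0$, (G3) and (7), we get
$$-\mu_0(\psi_0)-\int_0^T\big[\mu_t(\partial_t\psi)+\langle f^\psi,h\rangle+\|f^\psi\|^2\big]dt\le q+k\beta+CQ\kappa .$$
Since $\nabla a=(1-2\psi)\nabla\psi$, we have $-f^\psi h-(f^\psi)^2=ah^2+h\,p\cdot\nabla a-(p\cdot\nabla\psi)^2$. This gives (2). ∎

The rest of the paper is deterministic.

## 3. Limits of regular paths

**Lemma 3.** *Let $\varepsilon_n\to0$ and let $u^n$ be $(\varepsilon_n,\ell)$-regular. Then $(u^n,V^n):=(u^n,V^{u^n}_{\varepsilon_n})$ has a convergent subsequence. If $(u^n,V^n)\to(u,V)$, then*
$$\iint h^n\,p^n\cdot X\to\int_0^T\delta V_t(X_t)\,dt,\qquad \iint(p^n\cdot X)^2\to\int_0^TV_t(|X^\perp|^2)\,dt \tag{9}$$
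*for every space-time vector field $X$ of class $C^1$ and $C^0$, respectively.*

*For a.e. $t$, the varifold $\tau^{-1}V_t$ is integral, $u_t\in BV(\mathbb T^d;\{\pm1\})$, and $\frac\tau2|\nabla u_t|\le\mu_t$. The mean curvature $H$ exists, lies in $L^2(\mu)$, and is normal. Finally, $\Gamma_\ell$ is compact.*

*Proof.* **Compactness.** The sequence $(u^n)$ is relatively compact in $\mathbf U$ by (b), (c), Modica–Mortola and Arzelà–Ascoli. The sequence $(V^n)$ has mass at most $\ell$, so it is relatively compact in $\mathbf V$.

All these pairs and their limits lie in the metrizable space $\mathbf U\times\{\operatorname{ess\,sup}_t\mu_t(1)\le\ell\}$. Given a sequence in $\Gamma_\ell$, approximate its $n$-th term within $1/n$ using an $(\varepsilon_n,\ell)$-regular path with $\varepsilon_n<1/n$. A subsequence of these approximations converges, and its limit lies in $\Gamma_\ell$ by definition. So $\Gamma_\ell$ is compact.

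**The limits (9).** Fix $R>0$. By Röger–Schätzle, $|\xi^v_{\varepsilon_n}|(\mathbb T^d)\to0$ uniformly over all $v$ with $F_{\varepsilon_n}(v)\le\ell$ and $\mathcal W_{\varepsilon_n}(v)\le R$. The set of times at which $\mathcal W_{\varepsilon_n}(u_t^n)>R$ has measure at most $\ell/R$, and $|\xi^n_t|(\mathbb T^d)\le\ell$ at all times. Letting $n\to\infty$ and then $R\to\infty$ gives
$$\int_0^T|\xi^n_t|(\mathbb T^d)\,dt\to0 .$$
Now (9) follows from two identities at fixed $\varepsilon$ and $t$. The first is an integration by parts, and both use $|p|^2dx=d\mu_\varepsilon+d\xi_\varepsilon$:
$$\int h\,p\cdot X\,dx=\mu_\varepsilon(\operatorname{div}X)-\int p\cdot DX\,p\,dx=\delta V_\varepsilon(X)-\xi_\varepsilon(\mathbf n\cdot DX\,\mathbf n),$$
$$\int(p\cdot X)^2dx=V_\varepsilon(|X^\perp|^2)+\xi_\varepsilon\big((\mathbf n\cdot X)^2\big).$$

**Mean curvature.** By (9), (b) and Cauchy–Schwarz,
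$$\Big|\int_0^T\delta V_t(X_t)\,dt\Big|^2\le\ell\int_0^TV_t(|X^\perp|^2)\,dt\le\ell\int|X|^2d\mu. \tag{10}$$
So there is $H\in L^2(\mu;\mathbb R^d)$ with $\int_0^T\delta V_t(X_t)\,dt=-\int H\cdot X\,d\mu$. Testing with products $\chi(t)X(x)$, with $X$ in a countable dense subset of $C^1$, shows that $H_t$ is the mean curvature of $V_t$ for a.e. $t$.

**Integrality.** By (d) and the Kolmogorov–Riesz criterion, for each $i$ the functions $t\mapsto\mu^n_t(\phi_i)$ converge strongly in $L^1(0,T)$ to their weak limit $\mu_t(\phi_i)$. The $\phi_i$ span a dense subspace of $C(\mathbb T^d)$. So along a subsequence, $\mu^n_t\to\mu_t$ for a.e. $t$. Modica–Mortola gives the claims about $u_t$.

By Fatou's lemma, $\liminf_n\mathcal W_{\varepsilon_n}(u^n_t)<\infty$ for a.e. $t$. Röger–Schätzle, applied along a subsequence depending on $t$, shows that $\tau^{-1}\mu_t$ is integral. By Allard's theorem, $\tau^{-1}V_t$ is integral.

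In particular $\Sigma$ is a function of $(t,x)$, and (10) extends by density to $|\int H\cdot X\,d\mu|^2\le\ell\int|X^\perp|^2d\mu$ for all $X\in L^2(\mu;\mathbb R^d)$. Taking $X=H-H^\perp$ shows that $H$ is normal. ∎

## 4. The rate function without the velocity

For $\psi\in\Psi$, a $C^1$ vector field $X$, and any $V\in\mathbf V$, put
$$J_{\psi,X}(V)=-\bar\mu_0(\psi_0)+\int_0^T\Big[\delta V_t(\nabla a+2aX)-V_t\big(\partial_t\psi+a|X^\perp|^2+|(\nabla\psi)^\perp|^2\big)\Big]dt .$$
Each $J_{\psi,X}$ is weak\* continuous, so $J:=\sup_{\psi,X}J_{\psi,X}$ is lower semicontinuous on $\mathbf V$. We write $\|\cdot\|_\mu$ and $(\cdot,\cdot)_\mu$ for the norm and inner product of $L^2(\mu;\mathbb R^d)$.

**Lemma 4.** *If $(u,V)\in\Gamma$, then*
$$I(u,V)=J(V)=\sup_{\psi\in\Psi}\Big\{L_H(\psi)-\big\|(\nabla\psi)^\perp-\psi H\big\|_\mu^2\Big\}. \tag{11}$$
*If this value is finite, there is a velocity $\nu$ with*
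$$\|\nu-H\|_\mu^2\le4J(V),\qquad \|\partial_t\mu+\operatorname{div}(\nu\mu)\|_{TV}\le2J(V)+\bar\mu_0(1)+2\|\nu\|_\mu\|H\|_\mu. \tag{12}$$

Here $L_H$ is $L_\nu$ with $\nu=H$. The condition $L_H\le0$ is Brakke's inequality.

*Proof.* Write $J=J(V)$, $A\psi=(\nabla\psi)^\perp-\psi H$ and $\Phi(\psi)=L_H(\psi)-\|A\psi\|^2_\mu$. Since $H$ is normal, expanding the squares gives
$$J_{\psi,X}(V)=\Phi(\psi)-\int a\,|X^\perp+H|^2d\mu .$$
Letting $X\to-H$ in $L^2(\mu)$ proves the second equality in (11).

Write a normal field as $\nu=H+2y$. Then $L_\nu(\psi)=L_H(\psi)-2(y,A\psi)_\mu$, so
$$\tfrac14\|\nu-H\|_\mu^2+L_\nu(\psi)=\Phi(\psi)+\|A\psi-y\|_\mu^2. \tag{13}$$
Hence $I(u,V)\ge J$.

For the converse, assume $J<\infty$. As $L_H$ and $A$ are linear, for $\zeta,\psi\in\Psi$ and $0<\theta<1$ we have
$$(1-\theta)\Phi(\zeta)+\theta\Phi(\psi)+\theta(1-\theta)\|A\psi-A\zeta\|_\mu^2=\Phi\big((1-\theta)\zeta+\theta\psi\big)\le J. \tag{14}$$
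Choose $\zeta_n\in\Psi$ with $\Phi(\zeta_n)\to J$. By (14) with $\theta=\frac12$, the sequence $A\zeta_n$ is Cauchy. Its limit $y$ is a normal field. Now put $\zeta=\zeta_n$ in (14), let $n\to\infty$, subtract $(1-\theta)J$, divide by $\theta$, and let $\theta\to0$. This gives $\Phi(\psi)+\|A\psi-y\|_\mu^2\le J$. By (13), the field $\nu=H+2y$ satisfies
$$\tfrac14\|\nu-H\|_\mu^2+L_\nu(\psi)\le J\qquad\text{for all }\psi\in\Psi. \tag{15}$$
Taking $\psi=0$ gives the first bound in (12).

It remains to show that $\nu$ is a velocity. Let $\eta\in C_c^\infty((0,T)\times\mathbb T^d)$ with $|\eta|\le1$. Choose a nonincreasing function $\chi=\chi(t)$ in $\Psi$ that equals $1$ on the support of $\eta$. Then $(\chi-\eta)/2\in\Psi$, so $-L_\nu(\eta)\le2J-L_\nu(\chi)$ by (15). Since $\chi'\le0$, we also have $-L_\nu(\chi)\le\bar\mu_0(1)+\|\nu\|_\mu\|H\|_\mu$. Therefore
$$\int(\partial_t\eta+\nu\cdot\nabla\eta)\,d\mu=-L_\nu(\eta)+\int\eta\,\nu\cdot H\,d\mu\le2J+\bar\mu_0(1)+2\|\nu\|_\mu\|H\|_\mu .$$
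This is the second bound in (12). So $\nu$ is a velocity, and (15) gives $I(u,V)\le J$. ∎

## 5. Proof of parts 1 and 2

Take $K$ from Proposition 2. By Lemma 4, $\{I\le q\}\cap\Gamma_\ell=\{J\le q\}\cap\Gamma_\ell$. This set is compact, because $\Gamma_\ell$ is compact and $J$ is lower semicontinuous. Hence $\{I^\sharp\le q\}=\bigcap_{q'>q}\mathcal K_{q'}$ is compact. This proves part 2.

For part 1, let $\mathbf C$ be closed and let $0\le q<\inf_{\mathbf C}I^\sharp$. (If the infimum is $0$, there is nothing to prove.) We claim that for small $\varepsilon$ the event $\{(u,V^u_\varepsilon)\in\mathbf C\}$ is disjoint from $G_q$. Its probability is then at most $e^{-q/\beta}$, and part 1 follows.

Suppose the claim fails. Then there are $\varepsilon_n\to0$ and $(\varepsilon_n,K(1+q))$-regular paths $u^n$ that satisfy (2) and have $(u^n,V^n)\in\mathbf C$. By Lemma 3, a subsequence converges to some $(u,V)\in\mathbf C\cap\Gamma_{K(1+q)}$.

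Fix $k$ and a $C^1$ field $X$. In (2), use the inequality
$$ah^2\ge2a\,h\,p\cdot X-(p\cdot\sqrt a\,X)^2,$$
and pass to the limit by (9). The result is $J_{\psi_k,X}(V)\le q$. Since $J_{\psi,X}(V)$ is continuous in $\psi$ for the $C^2$ norm, we get $J(V)\le q$. By Lemma 4, $(u,V)\in\mathbf C\cap\mathcal K_q$. This contradicts the choice of $q$. ∎

## 6. Supplement: proof of part 3

By Lemma 4, $J\le I$ everywhere, with equality on $\Gamma$, and $J$ is lower semicontinuous. So $\{I\le q\}$ is closed in $\Gamma$, and the lower semicontinuous envelope of $I$ equals $I$ on $\Gamma$. The sublevel sets of the envelope are $\bigcap_{q'>q}\overline{\{I\le q'\}}$. It therefore suffices to show that $\{I\le q\}$ is relatively compact. Constants may now depend on $q$.

**Uniform bounds.** Let $I(u,V)\le q$. In (11) take $\psi=\chi(t)/2$, where $\chi\in\Psi$ is nonincreasing and $\chi(0)=1$. This gives
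$$\int\big(-\chi'+\tfrac12\chi|H|^2\big)d\mu\le2q+\bar\mu_0(1).$$
Here $-\chi'$ can be any smooth probability density with compact support in $(0,T)$. Hence $\operatorname{ess\,sup}_t\mu_t(1)\le C$ and $\|H\|_\mu\le C$. In particular $V$ lies in a fixed compact set. By (12), there is a velocity with $\|\nu\|_\mu\le C$ for which $\sigma=\partial_t\mu+\operatorname{div}(\nu\mu)$ has total variation at most $C$.

For $s<t$ define a measure on $\mathbb T^d$, of mass at most $C$, by
$$m_{s,t}(\phi)=\frac1{t-s}\int_s^t\mu_r(\phi)\,dr+\int\phi(x)\,|\sigma|(dr,dx).$$
Let $0\le\phi\in C^1$. The distributional derivative of $r\mapsto\mu_r(\phi)$ is $\mu_r(\nu\cdot\nabla\phi)\,dr+\int_{\mathbb T^d}\phi(x)\,\sigma(dr,dx)$. A function is bounded a.e. by its mean plus its total variation. So, by Lemma 3,
$$\tfrac\tau2|\nabla u_r|(\phi)\le m_{s,t}(\phi)+C\|\nabla\phi\|_\infty\sqrt{t-s} \tag{16}$$
for a.e. $r\in[s,t]$. By continuity of $u$ and lower semicontinuity of the variation, (16) holds for every $r\in[s,t]$.

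Taking $\phi=1$ shows that all the $u_r$ lie in a fixed compact subset of $L^1$. By Arzelà–Ascoli, only equicontinuity remains.

**Equicontinuity.** Let $I(u^n,V^n)\le q$ and $0<t_n-s_n\to0$. It suffices to show that $\|u^n_{t_n}-u^n_{s_n}\|_{L^1}\to0$ along a subsequence. Pass to a subsequence along which the measures $m^n_{s_n,t_n}$ converge weakly to some $m$, and put
$$\mathcal S=\big\{v\in BV(\mathbb T^d;\{\pm1\}):\tfrac\tau2|\nabla v|\le m\big\}.$$
By (16), every limit point of a sequence $u^n_{r_n}$ with $r_n\in[s_n,t_n]$ lies in $\mathcal S$. By compactness, $\sup_{r\in[s_n,t_n]}\operatorname{dist}_{L^1}(u^n_r,\mathcal S)\to0$.

Fix $\rho\in(0,1)$. Since $u^n$ is continuous, for large $n$ there are $v_0,\dots,v_N\in\mathcal S$ such that consecutive terms of
$$u^n_{s_n},\ v_0,\ \dots,\ v_N,\ u^n_{t_n}$$
are within $\rho$ of each other in $L^1$. Partition $\mathbb T^d$ into cells $E$ according to the value of $(v_0,\dots,v_N)$.

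The jump set $S_i$ of $v_i$ satisfies $\tau\mathcal H^{d-1}|_{S_i}\le m$. Hence $\mathcal H^{d-1}(\bigcup_iS_i)\le m(1)/\tau$. The essential boundary of each cell lies in this union. A set of finite perimeter has density $\frac12$ at $\mathcal H^{d-1}$-a.e. point of its essential boundary [AFP, Theorem 3.61], so almost every point borders at most two cells. Thus $\sum_E\operatorname{Per}(E)\le2m(1)/\tau$, whatever $N$ is.

A cell on which $v_0\ne v_N$ lies in some set $\{v_i\ne v_{i-1}\}$, so its volume is at most $\rho/2$. For such a cell the isoperimetric inequality on the torus gives $|E|\le C\rho^{1/d}\operatorname{Per}(E)$. Summing over these cells,
$$\|u^n_{t_n}-u^n_{s_n}\|_{L^1}\le2\rho+\|v_N-v_0\|_{L^1}\le2\rho+C\rho^{1/d}.$$
Since $\rho$ is arbitrary, the proof is complete. ∎
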